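# Twisted Eisenstein series from a single Fredholm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar and Monheim proved convergence, meromorphic continuation and the functional equation for Eisenstein series twisted by a representation that is unitary only at the cusps. We give a short proof. The Eisenstein series solves one equation $(1-K_s)E(s)=G_s$, where $G_s$ is elementary, $K_s$ is compact by the Arzelà–Ascoli theorem, and $\|K_s\|<1$ for large real $s$. Both the continuation and the functional equation are read off from this equation. The argument extends to all twists of a lattice with non-expanding cusp monodromy.

## 1. Introduction

### The theorem

Let $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$ be a non-cocompact lattice, possibly with torsion. Let $\chi:\Gamma\to \mathrm{GL}(V)$ be a representation on a finite-dimensional Hermitian space. Write $z=x+iy\in\mathbb H$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$.

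The letters $\mathfrak a,\mathfrak b$ run over representatives of the cusps. Choose $\sigma_{\mathfrak a}$ with $\sigma_{\mathfrak a}\infty=\mathfrak a$ such that $\gamma_{\mathfrak a}=\sigma_{\mathfrak a}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\sigma_{\mathfrak a}^{-1}$ generates the stabilizer $\Gamma_{\mathfrak a}$. Until Section 5 we assume that each $T_{\mathfrak a}=\chi(\gamma_{\mathfrak a})$ is unitary. Let $P_{\mathfrak a}$ be the orthogonal projection onto $V_{\mathfrak a}=\ker(T_{\mathfrak a}-1)$. Put $W=\bigoplus_{\mathfrak a}V_{\mathfrak a}$, with norm $\max_{\mathfrak a}|v_{\mathfrak a}|$.

A *section* is a continuous map $f:\mathbb H\to V$ with $f(\gamma z)=\chi(\gamma)f(z)$ for all $\gamma\in\Gamma$. Its *constant term* $f_0:(0,\infty)\to W$ has components
$$f_{0,\mathfrak a}(y)=\int_0^1P_{\mathfrak a}f(\sigma_{\mathfrak a}(x+iy))\,dx .$$
The integrand is $1$-periodic. The Eisenstein series are
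$$E_{\mathfrak a}(z,s)=\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}\operatorname{Im}(\sigma_{\mathfrak a}^{-1}\gamma z)^s\,\chi(\gamma)^{-1}P_{\mathfrak a}. \tag{1}$$
For $v\in W$ we put $E(s)v=\sum_{\mathfrak a}E_{\mathfrak a}(\cdot,s)v_{\mathfrak a}$.

**Theorem 1** (Deitmar–Monheim).

**(a)** *There is $\alpha\ge0$ such that (1) converges absolutely and locally uniformly for $z\in\mathbb H$ and $\operatorname{Re}s>1+\alpha$. There $E(s)v$ is a smooth section, and for some $\Phi(s)\in\operatorname{End}W$,*
$$\Delta E(s)v=s(1-s)E(s)v,\qquad (E(s)v)_0(y)=y^sv+y^{1-s}\Phi(s)v. \tag{2}$$

**(b)** *Each $E_{\mathfrak a}$ extends to a meromorphic function of $s\in\mathbb C$ with values in $C^\infty(\mathbb H,\operatorname{End}V)$. The function $\Phi$ also extends meromorphically, and (2) persists.*

**(c)** *We have $E(s)=E(1-s)\Phi(s)$ and $\Phi(s)\Phi(1-s)=1$. In particular $\det\Phi\not\equiv0$.*

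This is Theorem 5.3 of [DM] together with the convergence result, Proposition 3.3 there (arXiv numbering). Their $\varphi_{\mathfrak a,\mathfrak b}(s)$ is the block $V_{\mathfrak a}\to V_{\mathfrak b}$ of $\Phi(s)$, extended by zero on $V_{\mathfrak a}^\perp$. So the determinant must be taken on $W$. In blocks, (c) reads
$$E_{\mathfrak a}(z,s)=\sum_{\mathfrak b}E_{\mathfrak b}(z,1-s)\,\varphi_{\mathfrak a,\mathfrak b}(s).$$
This is their equation $\mathcal E(z,s)=\Phi(s)\mathcal E(z,1-s)$ with the order of composition made explicit. Their separate results on cusp forms are neither used nor treated here.

### Previous proofs

The only proof of Theorem 1 that I know is that of [DM]. It obtains convergence from a geometric normal form for words in $\Gamma$. It then uses the Fourier–Bessel expansion, estimates for automorphic kernels, the Green function and a pseudodifferential argument to transfer Selberg's proof from [Iw, Ch. 6]. A further argument gives the functional equation.

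Fedosova and Pohl [FP] proved convergence when the eigenvalues of the $T_{\mathfrak a}$ merely have modulus one. They named meromorphic continuation in that generality as the next problem.

For trivial $\chi$, the simplest proofs I know are the following two.

* Colin de Verdière [CdV], following Lax and Phillips, constructs a self-adjoint pseudo-Laplacian and proves that its resolvent is compact. For non-unitary $\chi$, the Laplacian is in general not self-adjoint.
* Bernstein and Lapid [BL], refining Selberg's later proofs, use an overdetermined system of linear equations; see [La, §2.3] for $\mathrm{SL}_2$. They prove a uniqueness theorem for the system. They prove local finiteness by means of an auxiliary system on a Siegel set. They then apply a general continuation principle.

### What is new

We replace the overdetermined system by one equation whose solution is the Eisenstein series itself:
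$$E(s)=(1-K_s)^{-1}G_s .$$
Up to a scalar, $K_s$ averages a section over small discs and then replaces its constant term above a fixed height by the matching multiple of $y^{1-s}$. The unknown $\Phi(s)$ does not occur in the equation.

Uniqueness is then a Neumann series, and no continuation principle is needed. The functional equation follows by substituting $E(1-s)$ into the same equation. The proof uses no $L^2$ or Sobolev spaces, no Fourier expansion, no special functions and no combinatorics of words. Even the convergence of the untwisted series is not assumed.

Sections 3 and 4 contain the whole proof. Section 5, which Theorem 1 does not need, solves the continuation problem of [FP] for lattices.

Several ingredients are borrowed. Combining a smoothing operator with truncation is Selberg's idea. Weighted spaces and a linear condition on the constant term that eliminates $\Phi$ appear in [BL]. Estimate (7) is a simple form of the classical estimate of Gelfand and Piatetski-Shapiro. The metric in Section 3 is used in [DM] to define an $L^2$-space. Bounding parallel transport by such a metric is standard in work on Lyapunov exponents [EKMZ, DD].

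## 2. Three textbook facts

Let $d$ and $\mu$ denote hyperbolic distance and area.

**(A) Cusps** [Iw, §2.2]. Fix a large $Y$. The *horoballs*
$$B=\gamma^{-1}\sigma_{\mathfrak a}\{y\ge Y\},$$
indexed by $\mathfrak a$ and $\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma$, are pairwise disjoint. They remain so if $Y$ is replaced by $Y/2$.

Define a $\Gamma$-invariant height by $h(\sigma_{\mathfrak a}z)=y/Y$ for $y\ge Y$, and $h=1$ outside the horoballs. Each set $\{h\le R\}$ is compact modulo $\Gamma$. Since $\log h$ is the distance to the complement of the horoballs, $h(\zeta)\le e^{d(z,\zeta)}h(z)$.

**(B) The mean value property** [Iw, §1.8]. Let $0\le k\in C_c^\infty((0,r))$ satisfy $\int k(d(i,\zeta))\,d\mu(\zeta)=1$. Put
$$Mf(z)=\int_{\mathbb H}k(d(z,\zeta))f(\zeta)\,d\mu(\zeta),\qquad m(s)=\int_{\mathbb H}k(d(i,\zeta))(\operatorname{Im}\zeta)^s\,d\mu(\zeta).$$
*If $\Delta f=s(1-s)f$ on $\mathbb H$, then $Mf=m(s)f$.*

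The following properties are immediate from the definitions.

* $M$ preserves sections and maps $C(\mathbb H,V)$ continuously to $C^\infty(\mathbb H,V)$.
* $m$ is entire, and $m\to1$ locally uniformly as $r\to0$.
* For fixed $k$, $m(s)\to\infty$ as $s\to+\infty$, because the kernel has positive mass where $\operatorname{Im}\zeta>1$.

**(C) The analytic Fredholm theorem** [St]. *Let $K_s$ be a holomorphic family of compact operators on a Banach space, with $s$ in a connected open subset of $\mathbb C$. If $1-K_s$ is invertible for one $s$, then it is invertible off a discrete set and its inverse is meromorphic.*

## 3. Convergence

There is a smooth family of Hermitian norms $|\cdot|_z$ on $V$, for $z\in\mathbb H$, such that
$$|\chi(\gamma)v|_{\gamma z}=|v|_z\quad(\gamma\in\Gamma),\qquad |v|_{\sigma_{\mathfrak a}z}=|v|\quad(y\ge Y).$$
Indeed, these rules are consistent on the larger horoballs $y>Y/2$ because the $T_{\mathfrak a}$ are unitary. Extend by a partition of unity on $\Gamma\backslash\mathbb H$, averaging over the finite stabilizers at elliptic points.

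The function $z\mapsto\max_{v\ne0}\big|\nabla_z\log|v|_z\big|$ is continuous and $\Gamma$-invariant, and it vanishes on the horoballs. By (A) it is bounded, say by $\alpha$. Integrating along a geodesic gives
$$|v|_z\le e^{\alpha d(z,\zeta)}|v|_\zeta . \tag{3}$$

The terms of $E(s)v$ correspond to the horoballs. For $B=\gamma^{-1}\sigma_{\mathfrak a}\{y\ge Y\}$, the vector $\chi(\gamma)^{-1}v_{\mathfrak a}$ has norm $|v_{\mathfrak a}|$ at every point of $B$. If $z\notin B$, then $\operatorname{Im}(\sigma_{\mathfrak a}^{-1}\gamma z)=Ye^{-d(z,B)}$. By (3), the term belonging to $B$ then has $|\cdot|_z$-norm at most
$$Y^{\operatorname{Re}s}\,e^{-\beta d(z,B)}\,|v|,\qquad \beta=\operatorname{Re}s-\alpha .$$

Each $B$ contains a disc of radius $1$ lying within distance $d(z,B)+2$ of $z$, and these discs are disjoint. So for $\beta>1$, uniformly in $z\in\mathbb H$,
$$\sum_Be^{-\beta d(z,B)}\ll_\beta\int_{\mathbb H}e^{-\beta d(z,\zeta)}\,d\mu(\zeta)=2\pi\int_0^\infty e^{-\beta t}\sinh t\,dt<\infty. \tag{4}$$
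For $z$ in a compact set, $d(z,B)=d(i,B)+O(1)$. Hence the series converges absolutely and locally uniformly for $\operatorname{Re}s>1+\alpha$, and its sum is a section. Separating the one horoball that contains $\sigma_{\mathfrak a}z$, we also get
$$(E(s)v)(\sigma_{\mathfrak a}z)=y^sv_{\mathfrak a}+O(1)\qquad(y\ge Y). \tag{5}$$

Each term is an eigenfunction of $\Delta$ with eigenvalue $s(1-s)$. Applying (B) with $m(s)\ne0$ shows that the series converges in $C^\infty$, so the sum is an eigenfunction too. Its constant term therefore solves $y^2u''+s(1-s)u=0$, and so equals $y^sv'+y^{1-s}w$ with $v',w\in W$. By (5), $v'=v$. Setting $\Phi(s)v=w$ proves (a).

## 4. Continuation and functional equation

Fix $N>1+\alpha$. We work in the disc
$$\Omega_N=\{s:|s-\tfrac12|<N-\tfrac12\}.$$
It is stable under $s\mapsto1-s$ and lies in the strip $1-N<\operatorname{Re}s<N$. Choose $k$ in (B) so that $m$ has no zero in $\Omega_N$.

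Let $X$ be the Banach space of sections with
$$\|f\|=\sup_z\,h(z)^{-N}|f(z)|_z<\infty .$$
For $d(z,\zeta)\le r$, (A) and (3) give $|f(\zeta)|_z\le e^{(\alpha+N)r}h(z)^N\|f\|$. Integrate this against the kernel of $M$ and against its derivative. For every unit tangent vector $\xi$ at $z$, we get
$$|Mf(z)|_z+|\partial_\xi Mf(z)|_z\ll h(z)^N\|f\|. \tag{6}$$
In particular, $M$ is bounded on $X$.

Let $\phi:[Y,\infty)\to W$ be continuous with $\phi(Y)=0$. Write $[\phi]$ for the section that equals $\phi_{\mathfrak a}(y)$ at $\sigma_{\mathfrak a}z$ for $y\ge Y$ and vanishes outside the horoballs. It is well defined because $T_{\mathfrak a}$ fixes $V_{\mathfrak a}$. Define
$$
\begin{aligned}
D_sf&=\big[\,f_0(y)-(y/Y)^{1-s}f_0(Y)\,\big],\\
K_s&=m(s)^{-1}(1-D_s)M,\\
G_sv&=\big[\,(y^s-Y^{2s-1}y^{1-s})\,v\,\big].
\end{aligned}
$$
The map $s\mapsto t^s$ is holomorphic on $\operatorname{Re}s<N$ for the norm $\sup_{t\ge1}t^{-N}|\cdot|$. Hence $D_s:X\to X$ is holomorphic on the whole half-plane $\operatorname{Re}s>1-N$, and $G_s:W\to X$ is holomorphic on $\Omega_N$. Since $|f_0(y)|\le(y/Y)^N\|f\|$ for $y\ge Y$, we have $\|D_s\|\le2$ on that half-plane.

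**Lemma 1.** *Let $s\in\Omega_N$. Suppose that $f\in X$ satisfies $\Delta f=s(1-s)f$ and $f_0(y)=y^sv+y^{1-s}w$ with $v,w\in W$. Then $(1-K_s)f=G_sv$.*

*Proof.* By (B), $K_sf=(1-D_s)f$, so $(1-K_s)f=D_sf$. In $D_sf$ the terms containing $w$ cancel, and $G_sv$ remains. ∎

**Lemma 2.** *The operator $1-K_s$ is invertible off a discrete subset of $\Omega_N$, and its inverse is meromorphic on $\Omega_N$.*

*Proof.* We apply (C) on the connected set $\{\operatorname{Re}s>1-N,\ m(s)\ne0\}$, which contains $\Omega_N$. For large real $s$,
$$\|K_s\|\le 3\|M\|/m(s)<1,$$
so $1-K_s$ is invertible there. It remains to show that $(1-D_s)M$ is compact.

Let $\|f\|\le1$, $u=Mf$ and $y\ge Y$. The vector $\partial_x$ has hyperbolic length $1/y$, so (6) gives $\partial_x\big(u(\sigma_{\mathfrak a}z)\big)=O(y^{N-1})$. Thus the periodic function $P_{\mathfrak a}u(\sigma_{\mathfrak a}z)$ differs from its mean by $O(y^{N-1})$. Also
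$$(T_{\mathfrak a}-1)u(\sigma_{\mathfrak a}z)=u(\sigma_{\mathfrak a}(z+1))-u(\sigma_{\mathfrak a}z)=O(y^{N-1}).$$
Since $T_{\mathfrak a}-1$ is invertible on $V_{\mathfrak a}^\perp$, the same bound holds for $(1-P_{\mathfrak a})u(\sigma_{\mathfrak a}z)$. Therefore
$$u(\sigma_{\mathfrak a}z)-u_{0,\mathfrak a}(y)=O(y^{N-1}). \tag{7}$$

The value of $(1-D_s)u$ at $\sigma_{\mathfrak a}z$ is the left side of (7) plus $(y/Y)^{1-s}u_{0,\mathfrak a}(Y)$. So, uniformly for $\|f\|\le1$,
$$h(z)^{-N}\,|(1-D_s)Mf(z)|_z\ll h(z)^{-1}+h(z)^{1-N-\operatorname{Re}s}, \tag{8}$$
and the right side tends to $0$ as $h(z)\to\infty$.

Now let $\|f_j\|\le1$. By (6) and Arzelà–Ascoli, a subsequence of $Mf_j$ converges locally uniformly. Along it, $(1-D_s)Mf_j$ converges uniformly on each set $\{h\le R\}$, in the norms $|\cdot|_z$. By (8), it converges in $X$. ∎

**Proof of Theorem 1(b).** Let $s\in\Omega_N$ with $\operatorname{Re}s>1+\alpha$. Then $E(s)v\in X$ by (5). By (2) and the two lemmas, off a discrete set,
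$$\boxed{\,E(s)=(1-K_s)^{-1}G_s\,} \tag{9}$$
The right side is meromorphic on all of $\Omega_N$, with values in $\operatorname{Hom}(W,X)$. This is the continuation.

The identity $E(s)=m(s)^{-1}ME(s)$ persists by the identity theorem. Since $M:X\to C^\infty(\mathbb H,V)$ is continuous, $E(s)v$ is meromorphic with values in $C^\infty(\mathbb H,V)$. The formula $\Phi(s)v=(E(s)v)_0(1)-v$ continues $\Phi$, and both identities in (2) persist. The continuations for different $N$ agree, and the discs $\Omega_N$ exhaust $\mathbb C$. ∎

**Proof of Theorem 1(c).** For $s\in\Omega_N$ off a discrete set, $f=E(1-s)v$ lies in $X$. By (2), it has eigenvalue $s(1-s)$ and constant term $y^s\Phi(1-s)v+y^{1-s}v$. Lemma 1 and (9) give
$$E(1-s)v=(1-K_s)^{-1}G_s\Phi(1-s)v=E(s)\Phi(1-s)v .$$
Comparing constant terms gives $v=\Phi(s)\Phi(1-s)v$. Replacing $s$ by $1-s$ in the display gives $E(s)=E(1-s)\Phi(s)$. ∎

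This completes the proof of Theorem 1.

## 5. An extension: non-expanding cusp monodromy

Now assume only that all eigenvalues of each $T_{\mathfrak a}$ have modulus one. Let $n=\dim V$. We often drop the index $\mathfrak a$.

Write $T=Se^L$, where $S$ is diagonalizable, $L$ is nilpotent and $SL=LS$. In each eigenspace of $S$, choose a basis made of Jordan chains $e_0,e_1,\dots$, with $Le_j=e_{j-1}$ and $Le_0=0$. At the cusp $\mathfrak a$, use the inner product that makes the resulting basis of $V$ orthonormal. Define $Qe_j=je_j$. Then $S$ is unitary and commutes with $Q$. Moreover $0\le Q\le n-1$ and $y^QLy^{-Q}=y^{-1}L$.

It follows that $A(z)=y^Qe^{-xL}$ satisfies
$$A(z+1)T=SA(z),\qquad y\,\partial_xA=-LA,\qquad y\,\partial_yA=QA. \tag{10}$$

In this section $V_{\mathfrak a}=\ker(S_{\mathfrak a}-1)$ is the generalized $1$-eigenspace of $T_{\mathfrak a}$. Define $P_{\mathfrak a}$ and $W$ from it as before. The projection $P_{\mathfrak a}$ commutes with $L$ and $Q$, which therefore act on $W$ componentwise. For a section $f$, put
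$$f^{\mathfrak a}(z)=A_{\mathfrak a}(z)f(\sigma_{\mathfrak a}z),\qquad f_{0,\mathfrak a}(y)=\int_0^1P_{\mathfrak a}f^{\mathfrak a}(x+iy)\,dx .$$
By (10), $f^{\mathfrak a}(z+1)=S_{\mathfrak a}f^{\mathfrak a}(z)$.

Suppose $\Delta f=s(1-s)f$. The periodic function $e^{-xL}P_{\mathfrak a}f(\sigma_{\mathfrak a}z)$ is then annihilated by $y^2((\partial_x+L)^2+\partial_y^2)+s(1-s)$. Integrating in $x$ shows that $q=y^{-Q}f_0$ solves
$$y^2(q''+L^2q)+s(1-s)q=0. \tag{11}$$
See [FPR] for the full Fourier theory of such eigenfunctions. A matrix solution of (11) is the finite sum
$$J_s(y)=\sum_{j\ge0}c_j(s)\,y^{s+2j}L^{2j},\qquad c_0=1,\quad c_j=-\frac{c_{j-1}}{4j\,(s+j-\frac12)}.$$
The matrix $J_s(1)$ is unipotent and rational in $s$, and it tends to $1$ as $|s|\to\infty$. Its poles, if any, are real and satisfy $1-n/2\le s\le-1/2$.

The role of $y^s$ is played by
$$p_s(y)=y^QJ_s(y)=J_s(1)\,y^{s+Q}.$$
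Put $\psi_s(z)=e^{xL}J_s(y)$. Then $\Delta\psi_s=s(1-s)\psi_s$ and $A\psi_s=p_s$. On $V_{\mathfrak a}$ we have $\psi_s(z+1)=T\psi_s(z)$. So for $v\in W$ we may define
$$(E(s)v)(z)=\sum_{\mathfrak a}\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}\chi(\gamma)^{-1}\psi_{\mathfrak a,s}(\sigma_{\mathfrak a}^{-1}\gamma z)\,v_{\mathfrak a}. \tag{12}$$
If $T_{\mathfrak a}v_{\mathfrak a}=v_{\mathfrak a}$, then $\psi_sv_{\mathfrak a}=y^sv_{\mathfrak a}$. Thus (12) includes the series (1) studied in [FP].

**Theorem 2.** *If all eigenvalues of the $T_{\mathfrak a}$ have modulus one, then (a), (b) and (c) of Theorem 1 hold for the series (12), with constant term*
$$(E(s)v)_0(y)=p_s(y)v+p_{1-s}(y)\Phi(s)v .$$

*Proof.* We repeat Sections 3 and 4 with $f^{\mathfrak a}$ in place of $f\circ\sigma_{\mathfrak a}$ and $S_{\mathfrak a}$ in place of $T_{\mathfrak a}$.

*Convergence.* Prescribe $|v|_{\sigma_{\mathfrak a}z}=|A_{\mathfrak a}(z)v|$ for $y\ge Y$. By (10), this rule is consistent with $\Gamma$-invariance and has bounded logarithmic gradient. So (3) holds, and we may take $\alpha\ge n$.

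For $y<Y$, apply (3) to the points $\sigma_{\mathfrak a}(x+iy)$ and $\sigma_{\mathfrak a}(x+iY)$. This gives
$$|\psi_s(z)v_{\mathfrak a}|_{\sigma_{\mathfrak a}z}\le(Y/y)^\alpha\,|Y^QJ_s(y)v_{\mathfrak a}|\ll y^{\operatorname{Re}s-\alpha},$$
locally uniformly for $\operatorname{Re}s>0$. By (4), the series converges for $\operatorname{Re}s>1+\alpha$, and $(E(s)v)^{\mathfrak a}(z)=p_s(y)v_{\mathfrak a}+O(1)$ for $y\ge Y$. As before, the sum is a smooth eigenfunction.

For these $s$, the matrices $p_s(y)$ and $p_{1-s}(y)$ are invertible. As $y\to\infty$, $p_{1-s}(y)$ is bounded, while $p_s(y)v'$ is unbounded for $v'\ne0$. Hence the functions $J_sv'+J_{1-s}w$ fill the $2\dim W$-dimensional solution space of (11), and the constant term has the stated form.

*The operators.* Take $N>\alpha+n$ and $\Omega_N=\{|s-\frac12|<N-n+\frac12\}$. Define $[\phi]$ by $[\phi]^{\mathfrak a}(z)=\phi_{\mathfrak a}(y)$ for $y\ge Y$, and by zero outside the horoballs. Replace $(y/Y)^{1-s}$ by
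$$\rho_s(y)=p_{1-s}(y)p_{1-s}(Y)^{-1}=J_{1-s}(1)\,(y/Y)^{1-s+Q}\,J_{1-s}(1)^{-1}.$$
That is, keep the formula for $K_s$ and set
$$D_sf=[f_0(y)-\rho_s(y)f_0(Y)],\qquad G_sv=[p_s(y)v-\rho_s(y)p_s(Y)v].$$
We have $\rho_s(y)=O(y^{n-\operatorname{Re}s})$ and $p_s(y)=O(y^{\operatorname{Re}s+n-1})$. So $D_s$ is meromorphic on $\operatorname{Re}s>n-N$, and $G_s$ is meromorphic on $\Omega_N$. Away from their finitely many poles, Lemma 1 holds for constant terms $p_sv+p_{1-s}w$, by the same cancellation.

*Invertibility.* The formula for $\rho_s$ shows that $\|D_s\|$ stays bounded as $s\to+\infty$. Hence $\|K_s\|<1$ for large real $s$.

For $u=Mf$ with $\|f\|\le1$, (6) and (10) give $\partial_xu^{\mathfrak a}=O(y^{N-1})$. So (7) holds for $u^{\mathfrak a}$, and (8) holds with last exponent $n-N-\operatorname{Re}s<0$. Thus $K_s$ is compact.

The polar coefficients of $K_s$ have finite rank, because they factor through $f\mapsto(Mf)_0(Y)\in W$. Fact (C) remains true for meromorphic families of compact operators whose polar coefficients have finite rank [RV]. Applied on $\{\operatorname{Re}s>n-N,\ m(s)\ne0\}$, it gives Lemma 2.

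*Conclusion.* Formula (9) now continues $E(s)$ as before, and
$$\Phi(s)v=p_{1-s}(1)^{-1}\big((E(s)v)_0(1)-p_s(1)v\big)$$
continues $\Phi$. The section $E(1-s)v$ has constant term $p_s\Phi(1-s)v+p_{1-s}v$. Lemma 1 and (9) therefore give $E(1-s)=E(s)\Phi(1-s)$. Comparing constant terms gives $\Phi(s)\Phi(1-s)=1$. ∎
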